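# Homology of free Lie algebras with adjoint tensor coefficients: a stable formula in every relative degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be the free Lie algebra on a rational vector space. Powell computed $H_1(L;L^{\otimes r})$ in polynomial degree $r+2$. We compute it, $\mathfrak S_r$-equivariantly, in degree $r+d$ for every $d$ and all $r\ge d+2$. In this range only hook representations of $\mathfrak S_r$ occur, and every class is obtained from symmetric and alternating classes by bracketing and permuting tensor factors. We also give the answer for $d=3$ and all $r$.

## 1. Introduction

We work over $\mathbb Q$. Let $L=\bigoplus_{j\ge1}L_j\subset T(V)$ be the free Lie algebra on a finite-dimensional space $V$. For a partition $\mu$, write $[\mu]$ for the simple module of the symmetric group and $\mathbf S_\mu$ for the Schur functor. We regard $S^qL$ and $\Lambda^qL$ as the spaces of symmetric and alternating tensors. We study
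$$K_r=H_1(L;L^{\otimes r})=\bigoplus_{\mu\vdash r}H_1(L;\mathbf S_\mu L)\boxtimes[\mu]$$
as a functor of $V$. Its part of polynomial degree $n$ is $K_r^{[n]}$, and $d=n-r$ is the *relative degree*.

For any $L$-module $M$, the homology $H_*(L;M)$ is computed by the subcomplex $V\otimes M\to M$ of the Chevalley–Eilenberg complex. For the modules considered here, in the notation of [M] for symmetric functions, this gives
$$\operatorname{ch}H_0(L;M)-\operatorname{ch}H_1(L;M)=(1-h_1)\operatorname{ch}M. \tag{1}$$
So $K_r$ determines all of $H_*(L;L^{\otimes r})$.

Up to conjugation of partitions, $K_r^{[n]}$ corresponds to the bimodule $\Phi^1[n,r]$ of Gadish and Hainaut [GH]; see [P1, Introduction]. These bimodules give the composition factors of the compactly supported cohomology of configuration spaces of wedges of circles. Equivalently, they give those of the bead representations of Turchin and Willwacher [TW].

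### Previous results

* Powell [P1] treated $d\le2$. He showed that $K_r^{[r+1]}\cong S^{r+1}V\boxtimes[r]$ and proved a conjecture of [GH]:
$$K_r^{[r+2]}\cong\mathbf S_{(r,1^2)}V\boxtimes[r]\ \oplus\ \Lambda^{r+2}V\boxtimes[1^r]\qquad(r\ge2).$$
* Gadish and Hainaut [GH] determined the components $\mu=(r)$ and $\mu=(1^r)$ in all degrees. They computed all components for $n\le10$ by machine.
* A few isotypic components with respect to $V$, such as those of $\Lambda^nV$ and $\mathbf S_{(2,1^{n-2})}V$, are known for all $r$ [PV, P2].

Carter and Ward [CW] recently reinterpreted these bimodules using modules over the category of finite sets. They raise the question of stability when the partition and the arity grow together. To my knowledge, no relative degree $d\ge3$ was previously known for all large $r$.

### New results

Put $A_j=H_0(L;S^jL)$, $C_j=H_0(L;\Lambda^jL)$, and
$$\ell=\operatorname{ch}L=\sum_{j\ge1}\frac1j\sum_{i\mid j}\text{Möb}(i)\,p_i^{\,j/i}.$$
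For $j\ge2$ the characters of $A_j$ and $C_j$ are given by the plethystic formulas
$$\operatorname{ch}A_j=(1-h_1)\sum_{i\ge0}h_{j+i}[\ell],\qquad \operatorname{ch}C_j=(1-h_1)\sum_{i\ge0}e_{j+2i}[\ell]; \tag{2}$$
see Lemma 2. The sums are finite in each degree.

**Theorem A.** *Let $r\ge3$, $\mu\vdash r$ and $n\le2r-2$.*

1. *If $\mu$ is not a hook, then $H_1(L;\mathbf S_\mu L)^{[n]}=0$.*
2. *If $\mu=(k+1,1^{r-k-1})$ with $0\le k\le r-2$, then the map $b:\Lambda^{r+k}L\to\mathbf S_\mu L$ of Section 5, which brackets $k$ pairs of factors, induces an isomorphism*
$$H_1(L;\Lambda^{r+k}L)^{[n]}\xrightarrow{\ \cong\ }H_1(L;\mathbf S_\mu L)^{[n]}.$$

*Consequently, for every $d\ge1$ and every $r\ge d+2$, there is a natural $\mathfrak S_r$-equivariant isomorphism*
$$K_r^{[r+d]}\ \cong\ A_{r+1}^{[r+d]}\boxtimes[r]\ \oplus\ \bigoplus_{k=0}^{d-2}C_{r+k+2}^{[r+d]}\boxtimes[k+1,1^{r-k-1}]. \tag{3}$$

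Thus (2) and (3) give $\Phi^1[n,r]$ in closed form whenever $r\ge n/2+1$. For $d=2$, formula (3) is Powell's. In the next degree we obtain the following.

**Theorem B.** *For $r\ge3$,*
$$\begin{aligned}K_r^{[r+3]}\cong{}&\big(\mathbf S_{(r+1,2)}\oplus\mathbf S_{(r,2,1)}\oplus\mathbf S_{(r-1,2,2)}\oplus\mathbf S_{(r-1,1^4)}\big)\boxtimes[r]\\&\oplus\ \mathbf S_{(2,2,1^{r-1})}\boxtimes[1^r]\ \oplus\ \Lambda^{r+3}\boxtimes[2,1^{r-2}]\ \oplus\ E_r,\end{aligned}$$
*where $E_3=\mathbf S_{(2,2,2)}\boxtimes[2,1]$ and $E_r=0$ for $r\ge4$. Moreover $K_0^{[3]}=0$, $K_1^{[4]}\cong\mathbf S_{(2,2)}$, and*
$$K_2^{[5]}\cong(\mathbf S_{(3,2)}\oplus\mathbf S_{(2,2,1)}\oplus\Lambda^5)\boxtimes[2]\ \oplus\ \mathbf S_{(2,2,1)}\boxtimes[1^2].$$

The proof of Theorem A uses neither Powell's theorem nor machine computation. In Theorem B, the single case $r=4$ is quoted from [GH]. Theorem A also completes relative degree $4$, because the remaining cases $r\le5$ have $n\le9$ and are covered by [GH].

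The term $E_3$ shows that the hypothesis $r\ge d+2$ in (3) cannot be replaced by $r\ge d$. I do not know whether $r\ge d+1$ always suffices.

The proof of Theorem A first replaces $K_r$ by a subspace $Z_r\subset L^{\otimes r}$. Elements of $Z_r$ satisfy equations involving brackets of every length. In our range, a sufficiently long bracket can be recognised by its degree, so these equations split into individual terms. This determines the leading part of any element of $Z_r$.

## 2. Removing a generator

We call the tensor factors of $L^{\otimes r}$ *slots*. Define $\theta_i:L^{\otimes r}\to L^{\otimes(r-1)}$ by letting slot $i$ act on the others:
$$\theta_i(a_1\otimes\dots\otimes a_r)=a_i\cdot(a_1\otimes\dots\otimes\widehat{a_i}\otimes\dots\otimes a_r).$$
Put $\theta=(\theta_1,\dots,\theta_r)$ and $Z_r=\ker\theta$. These are the operators that characterise outer functors in [P3]. Lemma 1 below is a Lie-algebraic counterpart of the description of higher Hochschild homology in [PV].

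For an analytic functor $F$, let $DF(V)$ be the part of $F(V\oplus\mathbb Qx)$ of degree one in $x$. In polynomial degree $n\ge1$, the functor $D$ corresponds to restriction from $\mathfrak S_n$ to $\mathfrak S_{n-1}$. It is therefore exact, and in positive degrees it detects vanishing and isomorphisms.

**Lemma 1.** *For $r\ge1$ there are natural $\mathfrak S_r$-equivariant isomorphisms $DK_r\cong Z_r$ and $DH_0(L;L^{\otimes r})\cong\operatorname{coker}\theta$. The first commutes with the maps that bracket two slots. In particular, these maps send $Z_r$ to $Z_{r-1}$.*

*Proof.* By Lazard elimination [R], the $x$-linear part of the free Lie algebra on $V\oplus\mathbb Qx$ is the free $T(V)$-module on $x$. The $x$-linear part of the two-term complex is thus
$$(x\otimes L^{\otimes r})\oplus(V\otimes P)\longrightarrow P,\qquad P=\bigoplus_{i=1}^rL^{\otimes(i-1)}\otimes T(V)x\otimes L^{\otimes(r-i)}.$$
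The tensor product of a free module with any module is free. So $V\otimes P\to P$ is injective, with cokernel $\bigoplus_iL^{\otimes(i-1)}\otimes x\otimes L^{\otimes(r-i)}$.

In this cokernel, up to the position of the slots,
$$[x,a]\otimes t=-(a\cdot x)\otimes t\equiv x\otimes(a\cdot t).$$
Hence the induced map from $x\otimes L^{\otimes r}$ to the cokernel is $\theta$. This gives both isomorphisms. The first sends a cycle $x\otimes z+t$, with $t\in V\otimes P$, to $z$, so it commutes with bracketing slots. ∎

The last description also holds for Chevalley–Eilenberg cycles with $t\in L\otimes P$, since such a $t$ is congruent modulo boundaries to an element of $V\otimes P$.

The next lemma treats the two components already known from [GH]. We include a proof in our notation.

**Lemma 2.** *We have $H_1(L;S^qL)\cong A_{q+1}$ for $q\ge1$, and $H_1(L;\Lambda^qL)\cong C_{q+2}$ for $q\ge2$. The formulas (2) hold.*

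*Proof.* Elements of $S^{q+1}L\subset L\otimes S^qL$ are $1$-cycles. Since $L$ acts trivially on homology, we obtain a map $A_{q+1}\to H_1(L;S^qL)$. As $\theta$ kills symmetric tensors, Lemma 1 identifies $D$ of each side with $S^qL$. On the left, $z$ corresponds to the symmetrisation of $x\otimes z$, which is sent to a nonzero multiple of $z$. So the map is an isomorphism.

On $\Lambda^qL$, the map $\partial=\theta_1$ is a nonzero multiple of the Chevalley–Eilenberg differential with trivial coefficients. Since $\partial^2=0$, the map
$$1\otimes\partial:\ \Lambda^{q+2}L\subset L\otimes\Lambda^{q+1}L\longrightarrow L\otimes\Lambda^qL$$
takes values in cycles. It induces $C_{q+2}\to H_1(L;\Lambda^qL)$. Applying $D$ gives, up to a nonzero scalar,
$$\partial:\ \Lambda^{q+1}L/\partial\Lambda^{q+2}L\longrightarrow\ker(\partial|_{\Lambda^qL}).$$
This is bijective because $H_q(L;\mathbb Q)=H_{q+1}(L;\mathbb Q)=0$. Formula (2) now follows from (1) by telescoping. ∎

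For a set $J$ of slots, let $\operatorname{Lie}(J)$ be the space of multilinear Lie polynomials in the variables $a_j$, $j\in J$. For $w\in\operatorname{Lie}(J)$, write $w(z)$ for the result of applying $w$ to these slots of $z$ and leaving the others unchanged. When $|J|\ge2$, the space $\operatorname{Lie}(J)$ is spanned by the elements $[u,a_i]$ with $i\in J$ and $u\in\operatorname{Lie}(J\setminus\{i\})$.

For $u\in\operatorname{Lie}(I)$, put
$$\xi_uz=\sum_{l\notin I}[u,a_l](z),$$
where the value of $[u,a_l]$ is placed in slot $l$. Define
$$Y_r=\{z\in L^{\otimes r}:\ \xi_uz=0\text{ for all }I\text{ with }|I|\ge2\text{ and all }u\in\operatorname{Lie}(I)\}.$$
The map $\xi_u$ is a combination of composites of brackets, followed by one of the maps $\theta_i$. So Lemma 1 gives
$$Z_r\subset Y_r. \tag{4}$$

## 3. Two lemmas on tensors

Write $z_\alpha$ for the component of $z$ in $L_{\alpha_1}\otimes\dots\otimes L_{\alpha_r}$. Slot $i$ is *linear* in $\alpha$ if $\alpha_i=1$. Permutations of slots satisfy $(\sigma z)_{\sigma\alpha}=\sigma z_\alpha$.

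Through $L_j\subset V^{\otimes j}$, a slot of degree $j$ consists of $j$ tensor factors $V$, which we call its *letters*. Let $\beta_{h,l}$ be the map that deletes slot $h$ and replaces $a_l$ by $[a_h,a_l]$.

We use the following standard fact.

**(F)** *The functor $L_j$ contains no copy of $S^j$ for $j\ge2$, and no copy of $\Lambda^j$ for $j\ge3$.*

Indeed, commutators vanish in the symmetric algebra and double commutators vanish in the exterior algebra. By Schur–Weyl duality, (F) implies that a multilinear Lie polynomial in at least three variables kills alternating tensors.

The next lemma uses the classical cyclic symmetry of the kernel of the bracket $V\otimes L_j\to L_{j+1}$.

**Lemma 3.** *Let $g$ be a multihomogeneous tensor in which slot $h$ is linear and slot $l$ has degree $j\ge2$. Suppose that $\beta_{h,l}g=0$.*

1. *If $\beta_{h',l}g=0$ for another linear slot $h'$, then $g$ is alternating in the $j+2$ letters of $h,h',l$. If also $j\ge3$, then $g=0$.*
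2. *If $j\ge3$ and $\beta_{h,l'}g=0$ for some slot $l'\notin\{h,l\}$, then $g=0$.*

*Proof.* Call the letter of $h$ $\ast$, and call the letters of $l$ $1,\dots,j$. Since $[v,a]=va-av$, the equation $\beta_{h,l}g=0$ says that $g$ is fixed by the cycle $\rho=(\ast,1,\dots,j)$.

In both cases $g$ is also fixed by a cycle $\rho'=(\diamond,1,\dots,j)$, where $\diamond$ is a further letter. In case 1, it is the letter of $h'$. In case 2, we obtain $\rho'$ by conjugating $\rho$ by the cycle attached to $\beta_{h,l'}g=0$.

Now $\rho^{-1}\rho'$ is a $3$-cycle on $\{\diamond,j,\ast\}$. Its conjugates by powers of $\rho$ are $3$-cycles on all the sets $\{\diamond,s,\rho(s)\}$ with $s\in\{\ast,1,\dots,j\}$. These generate the alternating group on the $j+2$ letters. Hence $g$ is the sum of its symmetric and alternating projections in these letters. By (F), applied to slot $l$, the first projection vanishes, and so does the second if $j\ge3$. ∎

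For $\epsilon=\pm1$, "$\epsilon$-symmetric" means symmetric if $\epsilon=1$ and alternating if $\epsilon=-1$.

**Lemma 4.** *Let $Q$ be a set of slots, and suppose that every nonzero component of $y$ has a linear slot in $Q$. Suppose that $((il)y)_\alpha=\epsilon y_\alpha$ whenever $i,l\in Q$ are distinct and $\alpha_i=1$. Then $y$ is $\epsilon$-symmetric in $Q$.*

*Proof.* The hypothesis says that $(il)y_\alpha=\epsilon y_{(il)\alpha}$ for every transposition in $Q$ that moves a linear slot of $\alpha$.

Suppose instead that $l,l'\in Q$ are both nonlinear in $\alpha$. If $\alpha$ has no linear slot in $Q$, then $y_\alpha=y_{(ll')\alpha}=0$. Otherwise choose a linear slot $i\in Q$ and write $(ll')=(l'i)(ll')(il)$. Applied successively to $\alpha$, each of these three transpositions moves a linear slot. Thus $(ll')y_\alpha=\epsilon^3y_{(ll')\alpha}=\epsilon y_{(ll')\alpha}$. ∎

## 4. Leading parts

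Let $z\ne0$, and let $m$ be the least number of linear slots in a nonzero component of $z$. The *leading part* of $z$ is the sum of its components with exactly $m$ linear slots.

Call a tensor $y$ *admissible* if the following conditions hold for every $\alpha$ and all distinct slots $i,l$ with $\alpha_i=1$:

* if $\alpha_l\ne2$, then $(y+(il)y)_\alpha=0$;
* if $\alpha_l=2$, then $(y+(il)y)_\alpha$ is alternating in the set of all letters belonging to $l$ or to a linear slot.

The admissible tensors form an $\mathfrak S_r$-submodule of $L^{\otimes r}$.

**Proposition 5.** *Let $z\in Y_r$ be nonzero and homogeneous of degree $N\le2r-3$. Suppose that $z$ lies in the $[\mu]$-isotypic component for some $\mu\ne(r)$. Then $m\ge3$, and the leading part $y$ of $z$ is admissible.*

*Proof.* Throughout, $\alpha$ denotes a multidegree of total degree $N$ with exactly $m$ linear slots. We have
$$\sum_{\alpha_i\ge2}(\alpha_i-2)=N-2r+m\le m-3.$$
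Therefore:

> $(\dagger)$ $m\ge3$; every entry of $\alpha$ is at most $m-1$; and if $m\ge4$, at most one entry equals $m-1$.

**Step 1.** *Let $J$ be a set of $m$ slots, at least $m-1$ of which are linear in $\alpha$. Then every $w\in\operatorname{Lie}(J)$ kills $\sum_\gamma y_\gamma$, where $\gamma$ runs over the distinct rearrangements of $\alpha$ within $J$.*

We may assume $w=[u,a_i]$. In the equation $\xi_uz=0$, take the component in which each slot $l\notin J$ has degree $\alpha_l$. A term $[u,a_l](z)$ with $l\ne i$ has degree at least $m$ in slot $l$, so by $(\dagger)$ it does not contribute. Hence $\sum_\gamma w(z_\gamma)=0$, summed over all $\gamma$ that agree with $\alpha$ outside $J$.

If such a $z_\gamma$ is nonzero, then by minimality of $m$ at least $m-1$ of the entries of $\gamma$ in $J$ equal $1$. The entries of $\gamma$ and $\alpha$ in $J$ have the same sum. So $\gamma$ is a rearrangement of $\alpha$ within $J$, which proves the claim.

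**Step 2.** *If $J$ is a set of at least three linear slots of $\alpha$, then every $w\in\operatorname{Lie}(J)$ kills $y_\alpha$.*

We use descending induction on $|J|$. The case $|J|=m$ is Step 1.

Suppose $|J|=m-1\ge3$, and let $h$ be the remaining linear slot. We may assume $w=[u,a_i]$, with $u\in\operatorname{Lie}(I)$ and $I=J\setminus\{i\}$. Put $g=w(y_\alpha)$. In the equation $\xi_uz=0$, take the component with degree $m-1$ in slot $i$ and degree $\alpha_l$ in each slot $l\notin J$. Its only linear slot is $h$.

If $[u,a_l](z_\gamma)$ contributes to this component, then $l\ne h$, and the linear slots of $\gamma$ lie in $I\cup\{l,h\}$. This set has $m$ elements, so all of them are linear in $\gamma$, and the bracket has degree $m-1$. Thus either $l=i$ and $\gamma=\alpha$, or $\alpha_l=m-1$ and $\gamma=(il)\alpha$.

If $\alpha$ has no entry $m-1$, we conclude that $g=0$. Otherwise, by $(\dagger)$, it has exactly one such entry $\alpha_l$, and
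$$g=[u,a_i](y_\alpha)=-[u,a_l](y_{(il)\alpha}).$$
The case $|J|=m$, applied to $\alpha$ and to $(il)\alpha$, gives $\beta_{h,i}g=0$ and $\beta_{h,l}g=0$. So $g=0$ by Lemma 3(2).

Finally, suppose $3\le|J|\le m-2$. There are two linear slots outside $J$. By induction, bracketing either of them with the value of $w$ kills $w(y_\alpha)$. So $w(y_\alpha)=0$ by Lemma 3(1). This completes Step 2.

The common kernel of $\operatorname{Lie}(\{1,2,3\})$ on $V^{\otimes3}$ is $S^3V\oplus\Lambda^3V$. Indeed, it contains this subspace. The complement $\mathbf S_{(2,1)}V\boxtimes[2,1]$, when nonzero, is irreducible under $GL(V)\times\mathfrak S_3$ and is not killed.

By Step 2, $y_\alpha$ is therefore fixed by all $3$-cycles of its linear slots. Hence
$$y=y^++y^-,$$
where each component of $y^\epsilon$ is $\epsilon$-symmetric in its linear slots. The operation $y\mapsto y^+$ symmetrises the linear slots of each component, so it is $\mathfrak S_r$-equivariant.

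**Step 3.** *Let $\alpha_i=1$ and $\alpha_l\ge2$, and put $t=(y^\epsilon-\epsilon(il)y^\epsilon)_\alpha$. Then $t=0$ unless $\epsilon=-1$ and $\alpha_l=2$. In that case $t$ is alternating in the $m+2$ letters of $l$ and the linear slots.*

Let $T$ consist of $l$ and the linear slots of $\alpha$. Put $y_T=\sum_{s\in T}y_{(sl)\alpha}$, and define $y_T^\pm$ in the same way. Let $R$ be the space of tensors killed by $\operatorname{Lie}(J)$ for every $m$-element subset $J\subset T$. It is an $\mathfrak S_T$-module.

For $J=T\setminus\{s\}$, Step 1 applies both to $y_{(sl)\alpha}$ and to the sum of the other terms of $y_T$. So $y_T\in R$.

By Pieri's rule, $y_T^+$ involves only the $\mathfrak S_T$-types $[m+1]$ and $[m,1]$. Likewise, $y_T^-$ involves only $[1^{m+1}]$ and $[2,1^{m-1}]$. These four types are distinct because $m\ge3$. Hence $y_T^\epsilon\in R$.

The operator $1-\epsilon(il)$ kills the components of $y_T^\epsilon$ in which $i$ and $l$ are both linear. It follows that
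$$t-\epsilon(il)t=(1-\epsilon(il))\,y_T^\epsilon\in R. \tag{5}$$
Note that $t$ is $\epsilon$-symmetric in its linear slots, which we call $i,h_1,\dots,h_{m-1}$. Consider the Lie monomial of length $m$
$$w=\operatorname{ad}(a_{h_{m-2}})\cdots\operatorname{ad}(a_{h_2})\,[a_i,[a_{h_1},a_l]],$$
where the product of adjoint operators is empty if $m=3$. The Jacobi identity gives
$$[a_l,[a_{h_1},a_i]]=[a_i,[a_{h_1},a_l]]-[a_{h_1},[a_i,a_l]].$$
Since $t$ is $\epsilon$-symmetric in $i$ and $h_1$, we get $w((il)t)=(1-\epsilon)w(t)$. Applying $w$ to (5) gives $(2-\epsilon)w(t)=0$. Thus $w(t)=0$.

Let $t_s$ be obtained from $t$ by bracketing $s$ linear slots, one after another, into slot $l$. Up to sign and renaming of the remaining slots, it does not depend on the choices made. We have just shown that $t_{m-1}=0$.

Suppose $s\le m-2$ and $t_{s+1}=0$. Then $\beta_{h,l}t_s=0$ for each of the $m-s\ge2$ remaining linear slots $h$. If $\alpha_l+s\ge3$, Lemma 3(1) gives $t_s=0$. Descending, we find that $t_1=0$, and that $t=0$ if $\alpha_l\ge3$.

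If $\alpha_l=2$, Lemma 3(1) shows that $t$ is alternating in the letters of $l$ together with any two linear slots. It is therefore alternating in all $m+2$ letters. For $\epsilon=1$ this forces $t=0$. This completes Step 3.

By Step 3 and Lemma 4, $y^+$ is a symmetric tensor. It is also $[\mu]$-isotypic with $\mu\ne(r)$, so $y^+=0$. Thus $y=y^-$. Its components are alternating in their linear slots, and Step 3 gives the remaining conditions for admissibility. ∎

## 5. Proof of Theorem A

Fix $\mu\vdash r$, and write $p=\mu_1=k+1$. Let $M_\mu$ be the space of tensors in the $[\mu]$-isotypic component of $L^{\otimes r}$ that are symmetric in slots $1,\dots,p$.

By Pieri's rule, $M_\mu$ is the direct sum of a positive number of copies of $\mathbf S_\mu L$, and it is a single copy if $\mu$ is a hook. It is the image of an idempotent of $\mathbb Q[\mathfrak S_r]$, so Lemma 1 gives
$$DH_1(L;M_\mu)=Z_r\cap M_\mu. \tag{6}$$
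The module $[\mu]$ has no nonzero $\mathfrak S_{p+1}$-invariant vector when $p<r$. Hence
$$y+\sum_{s=1}^p(sl)y=0\qquad(y\in M_\mu,\ l>p). \tag{7}$$
Let $\pi y$ be the sum of the components of $y$ in which slot $p$ is linear.

**Lemma 6.** *The map $\pi$ is injective on $M_\mu$ in degrees $N\le2r-1$.*

*Proof.* Suppose $\pi y=0$. By symmetry, no nonzero component of $y$ has a linear slot among $1,\dots,p$. Every multidegree $\alpha$ of total degree $N$ has a linear slot $l$. If $l\le p$, then $y_\alpha=0$. If $l>p$, then (7) gives $y_\alpha=-\sum_{s\le p}(sl)y_{(sl)\alpha}=0$. ∎

For $0\le k\le r-1$, define $L$-module maps $B,b:L^{\otimes(r+k)}\to L^{\otimes r}$ by
$$B(a_1\otimes\dots\otimes a_{r+k})=[a_1,a_2]\otimes\dots\otimes[a_{2k-1},a_{2k}]\otimes a_{2k+1}\otimes\dots\otimes a_{r+k},$$
$$b=b_{r,k}=B+\sum_{s=1}^k(s\,p)B.$$
The terms $(s\,p)B$ have a bracket in slot $p$, so $\pi b=\pi B$.

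**Lemma 7.** *Let $\mu=(k+1,1^{r-k-1})$ with $0\le k\le r-1$. Then $b(\Lambda^{r+k}L)\subset Y_r\cap M_\mu$. Moreover, $b$ is injective on $\Lambda^{r+k}L$ in degrees $N\le2r-1$.*

*Proof.* Let $c\in\Lambda^{r+k}L$. The tensor $Bc$ is symmetric in its first $k$ slots and alternating in the others. By Pieri's rule it involves only $[\mu]$ and, if $k\ge1$, the type $[k,1^{r-k}]$. The tensor $bc$ is a multiple of the $\mathfrak S_p$-symmetrisation of $Bc$, and $[k,1^{r-k}]$ has no $\mathfrak S_p$-invariants. So $bc\in M_\mu$.

For $u\in\operatorname{Lie}(I)$ with $|I|\ge2$, each term of $\xi_u(bc)$ involves a Lie polynomial applied to at least three slots of $c$. It vanishes by (F). So $bc\in Y_r$.

Now let $c\ne0$ have degree $N\le2r-1$, and let its leading part have $q$ linear slots. Then $q\ge2(r+k)-N\ge2k+1$. Let $c'$ be the sum of the components of the leading part whose first $2k+1$ slots are linear. Since $c$ is alternating, $c'\ne0$.

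The part of $\pi bc$ with exactly $q-2k$ linear slots is $Bc'$. This is nonzero because the bracket $\Lambda^2V\to L_2$ is injective. ∎

**Proposition 8.** *Let $\mu\ne(r)$ and $N\le2r-3$. In degree $N$, the space $Y_r\cap M_\mu$ is zero if $\mu$ is not a hook, and equals $b(\Lambda^{r+k}L)$ if $\mu$ is a hook.*

*Proof.* Let $0\ne z\in Y_r\cap M_\mu$ have degree $N$, and let $y$ be its leading part, with $m$ linear slots. The grading by the number of linear slots is $\mathfrak S_r$-invariant, so $y\in M_\mu$. By Proposition 5, $y$ is admissible and $m\ge3$.

**(a)** *Let $y'\in M_\mu$ be admissible. If $\alpha_p=1$ and $y'_\alpha\ne0$, then $\alpha_1=\dots=\alpha_k=2$. Moreover, $y'_\alpha$ is alternating in the set of all letters belonging to slots $1,\dots,k$ or to linear slots.*

For $s\le k$ we have $(y'+(ps)y')_\alpha=2y'_\alpha$. Admissibility gives $\alpha_s=2$, and shows that $y'_\alpha$ is alternating in the letters of $s$ and the linear slots. These sets of letters all contain the letter of slot $p$, so $y'_\alpha$ is alternating in their union. If $k=0$, the assertion is part of admissibility.

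**(b)** *The tensor $y$ is alternating in $Q=\{p+1,\dots,r\}$, and $\mu$ is a hook.*

Take distinct $i,l\in Q$ and put $y'=y+(il)y$. This is an admissible element of $M_\mu$. We claim that $y'_\alpha=0$ whenever $\alpha_p=\alpha_i=1$.

Suppose not. By admissibility of $y$, we have $\alpha_l=2$, and $y'_\alpha$ is alternating in the letters of $l$ and the linear slots. Together with (a), this shows that $y'_\alpha$ is alternating in all the letters of $1,\dots,k,l$ and the linear slots.

For $s\le k$, exchanging slots $s$ and $l$ is an even permutation of these letters. So it fixes both $\alpha$ and $y'_\alpha$. Also $y'_{(pl)\alpha}=0$ by admissibility of $y$, since $i$ and $l$ are both linear in $(pl)\alpha$. The $\alpha$-component of (7) for $y'$ therefore reads $(k+1)y'_\alpha=0$. This is a contradiction, and the claim follows.

By (a), each nonzero component of $\pi y$ has $m-1\ge2$ linear slots in $Q$. The claim and Lemma 4 show that $\pi y$ is alternating in $Q$. Since $\pi$ commutes with $\mathfrak S_Q$, Lemma 6 shows that $y$ is alternating in $Q$.

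Thus the nonzero tensor $y$ is symmetric in the first $p$ slots and alternating in the others. By Pieri's rule, $\mu$ is a hook.

**(c)** *There is $c\in\Lambda^{r+k}L$ of degree $N$ such that $bc$ has leading part $y$.*

Let $y^\circ$ be the sum of the components of $y$ whose linear slots are exactly $k+1,\dots,k+m$. By (a) and (b), it determines $\pi y$. Splitting the first $k$ slots into their letters, we may regard it as an element
$$y^\circ\in\Lambda^{2k+m}V\otimes\Lambda^{r-k-m}(L_{\ge2})\subset L^{\otimes(r+k)}.$$
Let $c\in\Lambda^{r+k}L$ be $2^{-k}$ times the signed sum of its $(2k+m,\,r-k-m)$-shuffles.

Every nonzero component of $bc$ has at least $m$ linear slots. Let $\bar y\in M_\mu$ be the sum of those with exactly $m$. Since $\pi b=\pi B$, the tensor $\pi\bar y$ is alternating in $Q$, and its first $k$ slots are nonlinear. The bracket acts on $\Lambda^2V\subset V^{\otimes2}$ as multiplication by $2$, so $\bar y^\circ=y^\circ$. Hence $\pi\bar y=\pi y$, and $\bar y=y$ by Lemma 6. This proves (c).

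By Lemma 7, $z-bc$ lies in $Y_r\cap M_\mu$. Either it is zero, or its leading part has more than $m$ linear slots. Since $m\le r$, repeating the argument finitely many times shows that $z\in b(\Lambda^{r+k}L)$. ∎

*Proof of Theorem A.* We may assume $n\ge1$. Put $N=n-1\le2r-3$. Part 1 follows from (4), (6) and Proposition 8.

For part 2, Lemma 1 reduces us to showing that
$$b:\ Z_{r+k}\cap\Lambda^{r+k}L\longrightarrow Z_r\cap M_\mu$$
is bijective in degree $N$. It is injective by Lemma 7.

Let $z\in Z_r\cap M_\mu$ have degree $N$. By (4) and Proposition 8, $z=b_{r,k}c$ for some $c\in\Lambda^{r+k}L$ of degree $N$. Since $k\le r-2$, we have $b_{r,k}=b_{r-1,k}\otimes\mathrm{id}$. As $b_{r-1,k}$ is a map of $L$-modules,
$$0=\theta_rz=b_{r-1,k}(\theta_{r+k}c).$$
The tensor $\theta_{r+k}c$ lies in $\Lambda^{r-1+k}L$ and has degree $N\le2(r-1)-1$. Lemma 7, applied with $r-1$ in place of $r$, shows that it vanishes. Since $c$ is alternating, $\theta_ic=0$ for all $i$. Thus $c\in Z_{r+k}$, which proves surjectivity.

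Formula (3) follows from parts 1 and 2 and Lemma 2, since $C_{r+k+2}^{[r+d]}=0$ for $k>d-2$. ∎

## 6. Proof of Theorem B

We have $\ell=h_1+e_2+s_{21}+(s_{31}+s_{211})+\cdots$ and $h_2[e_2]=s_{22}+e_4$. For $r\ge1$, formula (2) and Pieri's rule give
$$\begin{aligned}\operatorname{ch}A_{r+1}^{[r+3]}&=h_rs_{21}+h_{r-1}(s_{22}+e_4)+h_{r+1}e_2+h_{r+3}-h_1(h_re_2+h_{r+2})\\&=h_{r-1}s_{22}+h_{r-1}e_4-s_{(r,1^3)},\\ \operatorname{ch}C_{r+2}^{[r+3]}&=e_{r+1}e_2-h_1e_{r+2}=s_{(2,2,1^{r-1})},\\ \operatorname{ch}C_{r+3}^{[r+3]}&=e_{r+3}.\end{aligned}$$
With Lemma 2, these give the trivial and sign components for every $r\ge1$. This settles $r=1,2$, and the case $r=0$ is immediate. Theorem A settles $r\ge5$.

**The case $r=4$.** We quote the table of $\Phi[7,m]$ in codimension one from [GH, §1.3]. Its columns are labelled by our $\mu$, and its rows by the conjugates of the partitions indexing Schur functors of $V$. It gives
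$$H_1(L;\mathbf S_{(3,1)}L)^{[7]}=H_1(L;\mathbf S_{(2,2)}L)^{[7]}=0,\qquad H_1(L;\mathbf S_{(2,1,1)}L)^{[7]}\cong\Lambda^7V,$$
as required.

**The case $r=3$.** This also lies in the range computed in [GH], but there is a short direct proof.

A tensor $y\in S^2L\otimes L$ lies in $Z_3$ exactly when $\beta_{2,3}y=0$. Since $S^2L\otimes L\cong S^3L\oplus\mathbf S_{(2,1)}L$, Lemma 1 gives
$$DH_1(L;\mathbf S_{(2,1)}L)\cong\ker(\beta_{2,3}|_{S^2L\otimes L})/S^3L.$$

Let $y$ be an element of this kernel of degree $5$. Then $y_{311}\in L_3\otimes S^2V$ and $y_{221}\in S^2L_2\otimes V$. So there is a unique symmetric tensor whose subtraction makes both of these components zero. The component $y_{131}$ then vanishes too.

The equation with first slot of degree $2$ now says that $y_{212}\in L_2\otimes\Lambda^3V$. Equivalently, $y_{122}$ is alternating in the letters of slots $1$ and $3$. The only remaining equation is $\beta_{2,3}(y_{122}+y_{113})=0$. We therefore need the kernel of
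$$(L_2\otimes\Lambda^3V)\oplus(S^2V\otimes L_3)\longrightarrow V\otimes L_4.$$

On the second summand this map is injective, by Lemma 3(1). An element $y_{122}$ of the first summand is killed exactly when it is symmetric in slots $2$ and $3$. This happens exactly when it is alternating in all five letters. So the kernel on the first summand is $\Lambda^5V$.

By Pieri's rule, the two summands are
$$\mathbf S_{(2,2,1)}\oplus\mathbf S_{(2,1^3)}\oplus\Lambda^5\qquad\text{and}\qquad\mathbf S_{(4,1)}\oplus\mathbf S_{(3,2)}\oplus\mathbf S_{(3,1,1)}\oplus\mathbf S_{(2,2,1)}.$$
Their only common constituent is $\mathbf S_{(2,2,1)}$, which occurs once in $V\otimes L_4$. The full kernel is thus $\mathbf S_{(2,2,1)}\oplus\Lambda^5$.

By the branching rule, the only $\mathfrak S_6$-module that restricts to $[2,2,1]\oplus[1^5]$ is $[2,2,2]\oplus[1^6]$. Hence
$$H_1(L;\mathbf S_{(2,1)}L)^{[6]}\cong\mathbf S_{(2,2,2)}V\oplus\Lambda^6V.$$
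This completes the proof. ∎
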